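# Worst Case Analysis of Selection by Pivots: Mass Production Cannot Reach Paterson's Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paterson conjectured that the median of $n$ keys can be found with about $\log_{4/3}2\cdot n\approx 2.41n$ comparisons in the worst case. We show that no mass-production algorithm achieves this. Every such algorithm, with any $o(n)$ pivots and any factories of sublinear size, has cost at least $2.448n-o(n)$. We also treat the search for a hidden threshold, where an oracle classifies $o(n)$ keys of the algorithm's choice. For that problem we prove the same lower bound for all deterministic algorithms, and $2.5n$ comparisons suffice. The proofs need no computer assistance. Paterson's conjecture for unrestricted median algorithms remains open.

## 1 Introduction

How many comparisons does one partitioning step need? Wild and Nebel [14] showed that Yaroslavskiy's dual pivot Quicksort beats a plausible "lower bound" for this task by exploiting an asymmetry in the outcomes of comparisons. Aumüller and Dietzfelbinger [1] then found the best strategy for two pivots. The ideal step for Quicksort is a split at the exact median. Its average cost is also known, namely $\frac32n+o(n)$ [4, 8].

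The worst case cost of this step has been open since Blum et al. [3] proved it linear. Schönhage, Paterson and Pippenger [12] reached $3n+o(n)$ by *mass production*. A factory builds many small partial orders, each arranged around a pivot. The pivots are sorted, and keys lying beyond an extreme pivot are discarded. With better factories, Dor and Zwick [6] obtained $2.95n+o(n)$.

Bent and John [2] proved a lower bound of $2n-o(n)$. It was raised to $(2+\epsilon)n$ in general [7], and to $2.01n$ for algorithms that begin by forming pairs [5]. Paterson [11] conjectured that the true coefficient is
$$\log_{4/3}2=2.4094\ldots$$
The recent preprint [15] improves both classical bounds. Its lower bound, $2.320004n-o(n)$, holds for all algorithms. All these lower bounds are compatible with the conjecture.

In this paper, we pass Paterson's constant in two models, both of which accommodate the method of [12] and [6].

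Counting the partitions that remain possible is an idea found in [2, 5, 11]. The closest earlier work is [15], which maximizes a penalized entropy over log-supermodular distributions on such partitions and verifies the resulting inequalities by computer. Our potential is also an entropy, and we also rely on positive correlation. The two steps that give our bounds are an elementary estimate that beats the factor $\frac34$ per comparison (Lemma 3), and a way to enforce the rank at no cost per comparison (Lemma 2).

## 2 Results

All keys are distinct and all algorithms are deterministic. Throughout, let
$$t=\frac{15}{16},\qquad \rho=\frac1t-\frac1{4t^3}=\frac{2576}{3375},\qquad c=\frac{\ln(1+t)}{\ln(1/\rho)}=2.4481\ldots$$

**Hidden threshold.** An unknown threshold divides the keys into *low* and *high* ones; either class may be empty. An algorithm may compare two keys, or *probe* a key to learn its class. It has to classify all keys. This task arises in parametric search [10], where probes are expensive.

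**Theorem 1.** *Every algorithm for the hidden threshold problem that uses at most $q$ probes needs at least $cn-3q$ comparisons in the worst case. There is an algorithm that uses at most $\frac52n$ comparisons and $O(n^{2/3})$ probes.*

**Mass production.** Now the $\lceil n/2\rceil$ smallest keys are low, and there is no oracle. An algorithm maintains a set $A$ of active keys, the number $k$ of low keys in $A$, and an acyclic graph $G$ of recorded relations on $A$. Initially all keys are active, $k=\lceil n/2\rceil$, and $G$ has no edges. The algorithm performs the following steps, in any order, until $A$ is empty.

1. *Compare* two active keys and record the outcome.
2. *Forget:* replace $G$ by a graph all of whose relations follow from $G$.
3. *Declare* an active key to be a pivot.
4. *Eliminate* a key that $G$ shows to be larger than at least $k$ active keys, or smaller than at least $|A|-k$ active keys. In the second case, $k$ decreases by one.

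An $(s,q)$-*mass-production algorithm* is one with the following property.

**Property 1.** At most $q$ keys are ever declared pivots. At all times, every connected component of $G$ with the pivots deleted has at most $s$ keys.

Its *cost* is the maximal number of comparisons when every answer has to be consistent with the current graph $G$. If the algorithm forgets nothing and eliminates only at the end, this is the ordinary worst case. Otherwise it is the quantity bounded by the usual analysis of factories, which makes no use of an edge once it has been cut.

For $s=1$, Property 1 says that every comparison involves a pivot, as in [14]. The algorithms of [12] and [6] satisfy it with $s,q=o(n)$, taking the centers of the produced partial orders as pivots. The property allows cycles, unbalanced products, arbitrary recycling, and any dependence on the current rank.

**Theorem 2.** *For $1\le s\le n/3$, every $(s,q)$-mass-production algorithm for the median has cost at least*
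$$cn-3q-12\sqrt{ns}\,\ln(n/s)-4 .$$
*In particular, for $s,q=o(n)$ the cost is at least $2.448n-o(n)$.*

**Table 1.** Coefficients of $n$ in the number of comparisons. Paterson's constant is $2.4094\ldots$

| Problem | Earlier lower bound | Lower bound here | Upper bound |
|---|---|---|---|
| Hidden threshold, $o(n)$ probes | – | 2.448 | 2.5 (Section 4, after [12]) |
| Median, mass production | 2.32 [15] | 2.448 | 2.95 [6] |
| Median, unrestricted | 2.32 [15] | not improved | below 2.95 [15] |

### 2.1 Why the Factor 3/4 Can Be Beaten

Consider all partitions into low and high keys that agree with the answers so far. The answer $x<y$ destroys those in which $x$ is high and $y$ is low. If the classes of $x$ and $y$ are nonnegatively correlated, one of the two answers destroys at most a quarter. Starting from $2^n$ partitions, this gives the constant $\log_{4/3}2$.

Losing a full quarter requires both keys to be low with probability exactly $\frac12$. Afterwards their probabilities are $\frac23$ and $\frac13$, and the adversary can profit from this asymmetry. It keeps a *guess* for the class of each key, and discounts a partition by the factor $t$ for each wrong guess. After a comparison it may revise a guess.

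For $t=1-\delta$, the initial logarithmic weight falls by a fraction of about $0.72\delta$. The loss per comparison falls by a fraction of about $1.16\delta$. Their ratio therefore increases.

For the median there is a further difficulty: fixing the number of low keys destroys positive correlation. We instead penalize the deviation of the *expected* number of low keys from $k$. A small convex term pays for the curvature of this penalty whenever a step affects only few keys.

## 3 Worst Case Analysis of Selection by Pivots

One adversary serves both problems. It *fixes* the class of a key when that key is probed or declared a pivot. For the hidden threshold problem, $A$ is the set of all keys and $G$ contains all comparison outcomes.

### 3.1 Notation

A *cut* is a set $D\subseteq A$, regarded as the set of low keys, such that

- for every edge $u<v$ of $G$, $v\in D$ implies $u\in D$;
- $D$ agrees with all fixed classes.

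Let $\mathcal D$ be the family of cuts. It is closed under union and intersection, and the adversary will keep it nonempty.

A *guess* is an arbitrary set $\sigma\subseteq A$. We write $d(D,\sigma)$ for the number of keys on which $D$ and $\sigma$ differ. For a probability distribution $\mu$ on $\mathcal D$, let $H(\mu)$ be its entropy in natural units, and let $p_v=\Pr_\mu[v\in D]$. Put $\tau=\ln(1/t)$ and
$$F(\mu,\sigma)=H(\mu)-\tau\,\mathbb E_\mu\, d(D,\sigma)+R(p).$$
For the hidden threshold problem, $R=0$. For mass production,
$$R(p)=-\varepsilon\sum_{v\in A}p_v(1-p_v)-\frac{\varepsilon}{2s}\Bigl(\sum_{v\in A}p_v-k\Bigr)^2 ,$$
where $\varepsilon>0$ is chosen in Section 3.4. The *potential* of the current state is
$$\Phi=\max_{\mu,\sigma}F(\mu,\sigma).$$
The maximum exists by compactness. From now on, $(\mu,\sigma)$ denotes a maximizer and $g=\nabla R(p)$.

We use the FKG inequality [9] in the following form. Let $\mu$ be a distribution on a finite family of sets closed under union and intersection, with $\mu(D\cup D')\mu(D\cap D')\ge\mu(D)\mu(D')$ for all $D,D'$. Then any two increasing events are nonnegatively correlated.

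**Lemma 1.** *There is a constant $C$ such that, for all $D\in\mathcal D$,*
$$\ln\mu(D)=C-\tau\, d(D,\sigma)+\sum_{v\in D}g_v. \tag{1}$$
*For any keys $x,y$, the events $x\in D$ and $y\in D$ are nonnegatively correlated. The components of $G$ with the fixed keys deleted are mutually independent under $\mu$.*

*Proof.* Suppose a cut had probability zero. Moving a small mass $\delta$ onto it would raise the entropy by $\delta\ln(1/\delta)-O(\delta)$ and change the other terms by $O(\delta)$. Hence $\mu$ has full support, and (1) is the Lagrange condition for an interior maximum.

The right side of (1) is a constant plus a sum of terms that each depend on one key. So $\mu$ satisfies the FKG hypothesis with equality.

Finally, an edge at a fixed key constrains only its other endpoint, and every other edge lies inside one component. Thus both $\mathcal D$ and $\mu$ factor over the components. ∎

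### 3.2 Cost of One Step

Although $R$ is not linear, we can estimate $\Phi$ as if it were the logarithm of a weighted number of cuts.

**Lemma 2.** *Let $x,y\in A$, possibly equal. Let $E$ be a nonempty set of cuts defined by a condition on the classes of $x$ and $y$. Let $\sigma'$ agree with $\sigma$ outside $\{x,y\}$, and put*
$$f(D)=t^{\,d(D,\sigma')-d(D,\sigma)}.$$
*Then there is a distribution $\nu$ supported on $E$ with*
$$F(\nu,\sigma')\ \ge\ \Phi+\ln\mathbb E_\mu[f\,\mathbf 1_E].$$

*Proof.* Let $Z=\mathbb E_\mu[f\mathbf 1_E]$ and $\nu=\mu f\mathbf 1_E/Z$. Denote the marginals of $\nu$ by $p+\Delta$. Substituting (1) into the entropies of $\nu$ and $\mu$ gives
$$F(\nu,\sigma)-F(\mu,\sigma)=-\mathbb E_\nu\ln\frac{\nu}{\mu}+\bigl(R(p+\Delta)-R(p)-g\cdot\Delta\bigr).$$
Moreover,
$$\mathbb E_\nu\ln\frac{\nu}{\mu}=\mathbb E_\nu\ln f-\ln Z
\qquad\text{and}\qquad
F(\nu,\sigma')=F(\nu,\sigma)+\mathbb E_\nu\ln f.$$
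Therefore
$$F(\nu,\sigma')=\Phi+\ln Z+\bigl(R(p+\Delta)-R(p)-g\cdot\Delta\bigr).$$

For the hidden threshold problem, the bracket is zero. For mass production, it equals
$$\varepsilon\sum_v\Delta_v^2-\frac{\varepsilon}{2s}\Bigl(\sum_v\Delta_v\Bigr)^2. \tag{2}$$
The factor $f\mathbf 1_E$ depends only on the classes of $x$ and $y$. By Lemma 1, $\Delta$ vanishes outside their components. By Property 1, it has at most $2s$ nonzero entries. So (2) is nonnegative by the Cauchy–Schwarz inequality. ∎

**Lemma 3.** *Every comparison has an answer consistent with $G$ that lowers $\Phi$ by at most $\ln(1/\rho)$. The class of any key can be fixed so that $\Phi$ drops by at most $\ln2$. In both cases $\mathcal D$ stays nonempty.*

*Proof.* To fix a key, choose a class of probability at least $\frac12$ and apply Lemma 2 with $\sigma'=\sigma$.

For comparisons, let $e_v$ be the probability under $\mu$ that the guess for $v$ is wrong. Apply Lemma 2 with $E=\mathcal D$, reversing only this guess. Since $\Phi$ is a maximum, we obtain $e_v/t+(1-e_v)t\le1$, that is,
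$$e_v\le\frac{t}{1+t}=\frac{15}{31}. \tag{3}$$

Now let $x$ and $y$ be compared. If $G$ already determines the answer, the family $\mathcal D$ does not change. Otherwise both answers are consistent with $G$. The answer $x<y$ leaves the set $E$ of all cuts except those with $x$ high and $y$ low. By Lemma 2, it suffices to find an answer and a guess $\sigma'$ with $\mathbb E_\mu[f\mathbf 1_E]\ge\rho$.

*Case 1: the guesses differ.* Name the keys so that $x$ is guessed low and $y$ high. Answer $x<y$ and keep $\sigma$. By Lemma 1, the events "$x$ high" and "$y$ low" are nonpositively correlated. Hence (3) gives
$$\Pr\nolimits_\mu[E]\ge1-e_xe_y\ge\frac{736}{961}>\frac{2576}{3375}=\rho .$$

*Case 2: both keys are guessed low.* Name them so that $e_x\le e_y$, and put $u=1-e_y$. Answer $x<y$ and change the guess for $y$ to high.

Every cut with $y$ high survives and has $f=1/t$. A cut with $y$ low survives exactly if $x$ is low, and then $f=t$. By Lemma 1, both keys are low with probability at least $(1-e_x)(1-e_y)\ge u^2$. Thus
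$$\mathbb E_\mu[f\mathbf 1_E]\ \ge\ \frac{1-u}{t}+tu^2
=\frac1t-\frac1{4t^3}+t\Bigl(u-\frac1{2t^2}\Bigr)^2\ \ge\ \rho .$$

*Case 3: both keys are guessed high.* This is Case 2 with the order reversed. ∎

### 3.3 The Hidden Threshold

Initially every subset is a cut. Take any guess, and let it be wrong on each key independently with probability $t/(1+t)$. For this distribution $\mu_0$,
$$H(\mu_0)-\tau\,\mathbb E_{\mu_0}d(D,\sigma)=n\ln(1+t). \tag{4}$$
So initially $\Phi\ge n\ln(1+t)$.

The adversary answers comparisons and probes according to Lemma 3. Every cut $D$ is realized by an input consistent with all answers: take a linear extension of $G$ that lists $D$ first, and put the threshold directly after $D$. Hence a correct algorithm can stop only when a single cut remains. Then $\Phi=0$.

If the algorithm has made $m$ comparisons, Lemma 3 yields
$$m\ln(1/\rho)+q\ln2\ \ge\ n\ln(1+t).$$
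Since $\ln(1/\rho)>0.27$, we get $m\ge cn-3q$. This proves the lower bound in Theorem 1. ∎

### 3.4 Mass Production

Put $a=\ln(n/s)$ and $\varepsilon=a\sqrt{s/n}$. For $s\le n/3$ we have $a>1$ and $\varepsilon<1$.

**The start.** Guess exactly $k=\lceil n/2\rceil$ keys to be low, and use $\mu_0$ from (4). Then $\sum_vp_v-k=(n-2k)\,t/(1+t)$, which is at most $1$ in absolute value. So initially
$$\Phi\ \ge\ n\ln(1+t)-\tfrac14\varepsilon n-1. \tag{5}$$

**The steps.** Comparisons and new pivots are handled by Lemma 3. Forgetting can only enlarge $\mathcal D$, so it does not lower $\Phi$.

Call an elimination *harmless* if the eliminated key has, in every cut, the class that the algorithm assigns to it. In that case $\mu$ carries over to the remaining keys. Its entropy, the sum $\sum_vp_v(1-p_v)$ and the difference $\sum_vp_v-k$ are unchanged, and the number of wrong guesses does not grow. Hence $\Phi$ does not decrease.

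The other eliminations can occur only when the potential is almost exhausted.

**Lemma 4.** *If the algorithm can make an elimination that is not harmless, then $\Phi\le\frac52\varepsilon n$.*

*Proof.* The definitions are symmetric under reversing the order and replacing $p_v$ by $1-p_v$ and $k$ by $|A|-k$. So assume that $G$ shows $x$ to be larger than at least $k$ active keys, while some cut $D$ contains $x$.

Consider a key $v$ below $x$ and an increasing path from $v$ to $x$ in $G$.

- If the path contains no pivot, then $v$ lies in the component of $x$. There are at most $s$ such keys.
- If the path contains a pivot, that pivot belongs to $D$, so its fixed class is low. Then $v$ is low in every cut.

Thus at least $k-s$ keys are low in every cut. Let $z$ be the sum of $p_v$ over all other keys. Then
$$\sum_vp_v-k\ge z-s .$$

The entropy of a bit with mean $p$ is at most $ap+\ln(1+e^{-a})\le ap+e^{-a}$. By subadditivity, $H(\mu)\le az+ne^{-a}=az+s$. Dropping nonpositive terms from $F$ and maximizing over $z$, we find
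$$\Phi\ \le\ s+az-\frac{\varepsilon}{2s}\max\{z-s,0\}^2\ \le\ s+as+\frac{a^2s}{2\varepsilon}.$$
Here $s\le as\le\varepsilon n$ and $a^2s/(2\varepsilon)=\varepsilon n/2$. ∎

**Proof of Theorem 2.** Follow the algorithm until just before its first elimination that is not harmless. If there is none, follow it until $A$ is empty, when $\Phi\le0$. In either case $\Phi\le\frac52\varepsilon n$ at this point.

Suppose $m$ comparisons have been made so far. Then (5) and Lemma 3 give
$$m\ln(1/\rho)+q\ln2\ \ge\ n\ln(1+t)-3\varepsilon n-1 .$$
We have $\varepsilon n=\sqrt{ns}\,\ln(n/s)$ and $\ln(1/\rho)>0.27$, so the stated bound follows. ∎

## 4 An Almost Matching Algorithm

It remains to prove the upper bound in Theorem 1. The construction and its edge count are the *hyperpairs* of Schönhage, Paterson and Pippenger. They derived the coefficient $\frac52$ for the median from a hypothesis of F. Yao [12], which has since been refuted [13]. With probes available, no hypothesis is needed.

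A hyperpair of order $0$ is a single key, which is its own *center*. A hyperpair of order $i+1$ arises by comparing the centers of two hyperpairs of order $i$. Its center is the smaller of the two if $i\in\{0,3,5,7,\dots\}$, and the larger otherwise. Every hyperpair is a tree.

The *upper set* consists of the center and all keys known to exceed it. The *lower set* is defined symmetrically.

> **Algorithm 1.** Hidden threshold search with parameter $h\ge1$.
>
> 1. Put all keys into a pool, as hyperpairs of order $0$.
> 2. While the pool contains two hyperpairs of equal order:
>    - Join them.
>    - If the result has order $2h$, probe its center. If the center is high, classify the upper set as high and remove it. Otherwise classify the lower set as low and remove it. Return the remaining pieces to the pool.
> 3. Probe all remaining keys.

**Lemma 5.** *In a hyperpair of order $2h$, the upper set is a subtree with $2^h$ keys. Removing it leaves fewer than $\frac32\cdot2^h$ pieces, each a hyperpair of smaller order. The same holds for the lower set.*

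*Proof.* Let $U$ be the size of the upper set and $X$ the number of remaining pieces. At order $0$, we have $U=1$ and $X=0$.

If a join keeps the smaller center, the two upper sets unite, so $U$ and $X$ both double. If it keeps the larger center, the other hyperpair becomes one additional piece, so $X/U$ grows by $1/U$. This happens for $i=1,2,4,6,\dots$, and therefore
$$X/U<\tfrac12+\tfrac12+\tfrac14+\tfrac18+\dots=\tfrac32 .$$
For the lower set, the ratio grows at $i=0,3,5,\dots$, and stays below $1+\frac14+\frac18+\dots=\frac32$. Each kind of join occurs $h$ times among $i=0,\dots,2h-1$, so both sets have size $2^h$. ∎

Every comparison creates one edge. By Lemma 5, removing $2^h$ keys deletes fewer than $2^h+\frac32\cdot2^h$ edges. The final pool is a forest, so it has at most one edge per key. Hence Algorithm 1 makes at most $\frac52n$ comparisons.

The final pool has at most one hyperpair of each order below $2h$, and thus fewer than $4^h$ keys. So there are at most $n/2^h+4^h$ probes. Choosing $2^h=\Theta(n^{1/3})$ completes the proof of Theorem 1. ∎

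## 5 Conclusion and Future Work

The hidden threshold problem is the setting in which the count of Section 2.1 applies without approximation. Even there, its constant $\log_{4/3}2$ cannot be attained: the optimal coefficient lies between $2.448$ and $2.5$.

For the median, our result falls short of refuting Paterson's conjecture. It shows that the conjecture cannot be proved by building better factories or by using more pivots, as long as their number is $o(n)$. An algorithm meeting it would have to maintain a component of linear size that no $o(n)$ pivots, chosen during the run, can break up.

Property 1 enters the proof only in Lemma 4 and in the sign of (2). An unrestricted bound along these lines would have to handle comparisons that shift the probabilities of linearly many keys at once. It would also be interesting to find the exact coefficient for the hidden threshold problem, since a single guess per key is unlikely to be the adversary's best choice.
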